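\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\cF}{\mathcal F}

\title{On modular representations of $\GL_{2n}(F)$ with a symplectic period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mitra listed the irreducible complex representations of $\GL_4(F)$ and $\GL_6(F)$ with a symplectic period, for a $p$-adic field $F$. We study the same problem over $\overline{\mathbb F}_\ell$, $\ell\neq p$. If the cardinality of the residue field is $1$ modulo $\ell$, we solve it for every $\GL_{2n}(F)$. The period exists exactly when certain simple modules of the algebraic general linear group have a symplectic invariant, and for $\ell>n$ this is a condition on hooks. For arbitrary $\ell\ne p$ the same criterion governs the periodic part of any multisegment, and we obtain complete lists for $\GL_4(F)$ and $\GL_6(F)$.
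\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field of characteristic $0$, with residue field of cardinality $q$ and characteristic $p$. Let $H\subset\GL_{2n}(F)$ be the group of a non-degenerate alternating form. A smooth representation $\pi$ of $\GL_{2n}(F)$ over a field $R$ has a \emph{symplectic period}, or is \emph{distinguished}, if $\Hom_H(\pi,R)\neq0$. We determine the distinguished irreducible representations over $R=\overline{\mathbb F}_\ell$ in two situations: for every $n$ when $\ell$ divides $q-1$, and for every $\ell\neq p$ when $n\le3$.

For $R=\mathbb C$ the subject goes back to Heumos and Rallis \cite{HR}, and the unitary case was settled by Offen and Sayag \cite{OS1,OS2}. Mitra then treated all irreducible representations in small rank. Write $[a,b]_\rho$ for the segment $\{\nu^a\rho,\dots,\nu^b\rho\}$, where $\nu=|\det|$. Call a multisegment \emph{even} if all its segments have even length. In Zelevinsky's classification Mitra's lists read as follows.

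\begin{theorem}[{\bf Mitra}, \cite{M}]\label{mitra}
Let $R=\mathbb C$ and $n\le3$. An irreducible representation $Z(\m)$ of $\GL_{2n}(F)$ is distinguished if and only if $\m$ is even and either has no two juxtaposed segments or is $[0,1]_\chi+[1,2]_\chi+[2,3]_\chi$ for a character $\chi$.
\end{theorem}

Mitra, Offen and Sayag \cite{MOS} proved that evenness is necessary for all $n$, and classified the distinguished ladder representations. Their combinatorial hypotheses are studied by Sharma \cite{Sha}, and the Iwahori--Hecke module of the symmetric space is described by Shtotland \cite{Sht}. These works concern coefficients of characteristic $0$. A modular classification for another pair, $(\GL_n,\GL_{n-1})$, is given by S\'echerre and Venketasubramanian \cite{SV}.

From now on $R=\overline{\mathbb F}_\ell$ with $\ell\neq p$, and $e$ is the order of $q$ in $R^\times$. The irreducible representations are still the $Z(\m)$, where $\m$ is a multisegment of supercuspidal representations \cite{V2,MS1}. For a cuspidal $\rho$ with $\nu\rho\cong\rho$ and a partition $\lambda$, put
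$$Z(\lambda,\rho)=Z\Big(\sum_i\,[0,\lambda_i-1]_\rho\Big).$$
Let $\lambda'$ be the conjugate partition. Let $L(\lambda')$ be the simple module of highest weight $\lambda'$ for the algebraic group $\GL(V)$ over $R$, with $\dim V=|\lambda|$. We call $\lambda$ \emph{$\ell$-symplectic} if $|\lambda|$ is even and $L(\lambda')$ has a non-zero $\Sp(V)$-invariant linear form. This depends only on $\lambda$ and $\ell$.

If $q\equiv1 \pmod \ell$ then $\nu$ is trivial. Every irreducible representation is then uniquely a product of representations $Z(\lambda,\rho)$ with distinct supercuspidal $\rho$.

\begin{theorem}\label{A}
Suppose that $q\equiv1\pmod\ell$, and let $n\ge1$. Let
$$\pi=Z(\lambda^{(1)},\rho_1)\times\dots\times Z(\lambda^{(t)},\rho_t)$$
be an irreducible representation of $\GL_{2n}(F)$, with distinct supercuspidal $\rho_i$.
\begin{enumerate}
\item $\pi$ is distinguished if and only if every $\lambda^{(i)}$ is $\ell$-symplectic.
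\item If $\ell>n$, this holds if and only if every $\lambda^{(i)}$ has only even parts and has no hook of length $\ell$ with odd leg length.
\end{enumerate}
\end{theorem}

For general $q$, let $o(\rho)$ be the cardinality of the line $\{\nu^j\rho\}_{j\in\mathbb Z}$. The part of $\m$ on the line of a supercuspidal $\rho$ is uniquely of the form
\begin{equation}\label{dec}
\m_\rho^{a}+\sum_i\ \sum_{j=0}^{o(\rho)-1}[j,\,j+\lambda_{\rho,i}-1]_\rho ,
\end{equation}
where $\lambda_\rho$ is a partition and $\m^a_\rho$ does not contain all the translates of any segment. If $o(\rho)=1$ then $\m^a_\rho=0$.

\begin{theorem}\label{B}
Let $n$ and $\ell\ne p$ be arbitrary. If $Z(\m)$ is distinguished then $\m$ is even. Moreover $Z(\m)$ is distinguished if and only if, for every line, $\lambda_\rho$ is $\ell$-symplectic and $Z(\m_\rho^a)$ is distinguished.
\end{theorem}

Finally we extend Theorem \ref{mitra} to all primes $\ell\ne p$.

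\begin{theorem}\label{C}
Let $n\le3$ and $\ell\neq p$. An irreducible representation $Z(\m)$ of $\GL_{2n}(F)$ is distinguished if and only if $\m$ is even and there is no character $\chi$ for which the part of $\m$ on the line of $\chi$ is one of the following:
\begin{enumerate}
\item $e\geq2$: $[0,a-1]_\chi+[a,a+b-1]_\chi$ with $(a,b)=(2,2)$, $(4,2)$ or $(2,4)$;
\item $e\ge2$: $[0,1]_\chi+[2,3]_\chi+[c,c+1]_\chi$ with $c\not\equiv1\pmod e$;
\item $e=1$, $\ell=3$: two segments of length $2$;
\item $e=1$, $\ell=5$: one segment of length $4$ and one of length $2$.
\end{enumerate}
\end{theorem}

Formally, Theorem \ref{mitra} is the case $e=\infty$. Several representations that are distinguished over $\mathbb C$ have modular counterparts that are not. Examples are $Z([0,1]+[1,2])$ for $e=3$, $Z([0,1]+[1,2]+[2,3])$ for $e=4$, and Mitra's exceptional representation $Z([0,1]+[1,4])$ for $e=5$. We do not classify the distinguished $Z(\m_\rho^a)$ in degree greater than $6$; see Section \ref{last}.

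The complex arguments rely on unitarity and on the disjointness of Klyachko models. We replace them by a lemma saying that only the closed orbit contributes to the periods of $\pi_1\times\pi_2$ when all irreducible quotients of $\pi_1$ are generic. When $\nu\rho\cong\rho$, we construct an exact functor $\cF$ from polynomial representations of $\GL(V)$ to representations of the $p$-adic groups. It is modelled on the relation between Schur algebras and finite general linear groups due to Dipper, James and Takeuchi; see \cite{BDK}. The closed orbit lemma then yields
$$\Hom_H(\cF X,R)\cong\Hom_{\Sp(V)}(X,R)$$
for every polynomial module $X$ of degree at most $\dim V$.

Section \ref{prelim} fixes notation and states the results that we quote. Section \ref{mackey} contains the Mackey theory. Theorems \ref{A} and \ref{B} are proved in Section \ref{limit}, and Theorem \ref{C} in Section \ref{small}. Section \ref{last} discusses the remaining cases.

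\section{Notation and Preliminaries}\label{prelim}

\subsection{Notation}
Put $G_N=\GL_N(F)$. Representations are smooth and, unless stated otherwise, of finite length. Induction $\times$ and the Jacquet functors $r_\alpha$ are normalized using a fixed square root of $q$ in $R$. The letter $H$ denotes the symplectic group of the appropriate size. We put $\Per(\pi)=\Hom_H(\pi,R)$, with $\Per(\pi)=0$ in odd degree. If $\Per(\pi)\neq0$, then some irreducible constituent of $\pi$ is distinguished.

Let $\iota(g)=w_0\,{}^tg^{-1}w_0$, where $w_0$ is the antidiagonal permutation matrix. Let $\pi^\sharp$ be the contragredient of $\pi\circ\iota$, and put $\pi^*=\nu\pi^\sharp$. These are exact contravariant functors, and $(\pi_1\times\pi_2)^\sharp\cong\pi_2^\sharp\times\pi_1^\sharp$. We have $\pi^\sharp\cong\pi$ for irreducible $\pi$. This follows from the theorem of Gelfand and Kazhdan, since reduction modulo $\ell$ is surjective on Grothendieck groups \cite{MS1}. In particular an irreducible representation is distinguished if and only if its contragredient is.

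Let $U$ be the upper unitriangular subgroup and $\psi$ a non-degenerate character of $U$. The functor $\Wh$ of $(U,\psi)$-coinvariants is exact and multiplicative for $\times$. It has dimension one on cuspidal representations and at most one on irreducible ones \cite[III.1, III.5]{V1}. An irreducible $\pi$ is \emph{generic} if $\Wh(\pi)\ne0$. The derivative $\pi^{(k)}$ is obtained by applying $\Wh$ to the second factor of $r_{(N-k,k)}\pi$.

\subsection{Preliminaries on segments}
We use the following results of Vign\'eras \cite[V]{V2} and M\'inguez--S\'echerre \cite{MS1,MS2}. For $\m=\sum\Delta_i$ put $I(\m)=\prod Z(\Delta_i)$.

\smallskip\noindent
{\bf (Z1)} Cuspidal support is unique. A product of irreducible representations with cuspidal supports in distinct lines is irreducible, and every irreducible representation is such a product. For cuspidal $\rho_1,\rho_2$, the product $\rho_1\times\rho_2$ is reducible if and only if $\rho_2\cong\nu^{\pm1}\rho_1$.

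\smallskip\noindent
{\bf (Z2)} Let $\m$ lie on the line of a cuspidal representation of $G_d$, and let $\lambda$ be the partition formed by its lengths. Then $Z(\m)$ occurs once in $I(\m)$, and it is the only constituent with a degenerate Whittaker model of type $d\lambda'$. If the line is supercuspidal, the other constituents are $Z(\m')$ with the same support and with lengths strictly dominating $\lambda$. In general $Z(\m_1+\m_2)$ occurs in $Z(\m_1)\times Z(\m_2)$, and the contragredient of $Z(\m)$ is obtained by dualizing the segments.

\smallskip\noindent
{\bf (Z3)} The highest derivative of $Z(\m)$ is irreducible (see \cite[V.9]{V2}, and also \cite[\S2]{GH}). It equals $Z(\m^-)$, where $\m^-$ is obtained by deleting the last element of each segment. Its order is the sum of the degrees of the deleted elements.

\smallskip\noindent
{\bf (Z4)} For supercuspidal $\rho$, the generic constituent $\rho^+$ of $\rho\times\nu\rho\times\dots\times\nu^{o(\rho)-1}\rho$ is cuspidal, and $\nu\rho^+\cong\rho^+$. The representation attached to \eqref{dec} is $Z(\m_\rho^a)\times Z(\lambda_\rho,\rho^+)$. The cuspidal support of the first factor is the support of $\m^a_\rho$. If $o(\rho)\geq2$, the cuspidal support of the second factor avoids the line of $\rho$.

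\smallskip\noindent
{\bf (Z5)} For cuspidal $\rho$ there is a functor $\mathbf M$ to modules over affine Hecke algebras of type $A$, whose parameter has order $o(\rho)$ in $R^\times$ \cite[\S4]{MS2}. It commutes with parabolic induction and is exact on subquotients of $\rho^{\times N}$. It is non-zero on the irreducible representations with cuspidal support $\rho+\dots+\rho$.

\subsection{Preliminaries on polynomial representations}\label{poly}
We refer to \cite{G,Ma}. Let $V$ be an $R$-vector space of even dimension, at least equal to the degrees considered. We write $X_\alpha$ for the weight spaces of a polynomial $\GL(V)$-module $X$.

For a composition $\alpha$ of $N$, let $M^\alpha=(V^{\otimes N})_\alpha$ be the permutation module of $\Sy_N$ on the cosets of $\Sy_\alpha$. Put $\Gamma^\alpha=(V^{\otimes N})^{\Sy_\alpha}$. The $\Gamma^\alpha$ are projective generators in degree $N$, and
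$$\Hom(\Gamma^\alpha,X)=X_\alpha,\qquad \Hom(\Gamma^\alpha,\Gamma^\beta)=\Hom_{\Sy_N}(M^\beta,M^\alpha).$$

A restricted simple module $L$ of degree $N$ is both a submodule and a quotient of $V^{\otimes N}$. Moreover $\Hom(L,V^{\otimes N})$ is a simple $\Sy_N$-module of dimension $\dim L_{(1^N)}$. By Steinberg's theorem, every simple module is a tensor product $\bigotimes_jL_j^{[j]}$ of Frobenius twists of restricted ones.

The first fundamental theorem for $\Sp(V)$ holds in every characteristic \cite{DP}. With Frobenius reciprocity it gives, for polynomial $X$,
\begin{equation}\label{fft}
\Hom_{\Sp(V)}(X,R)\cong\Hom_{\GL(V)}\big(X,S(\Lambda^2V)\big).
\end{equation}

\section{Orbit structures and Mackey theory}\label{mackey}

Let $N$ be even. The $H$-orbits on $k$-dimensional subspaces of $F^N$ are classified by the dimension $j$ of the radical. The calculation in \cite[\S3]{M} uses only the orbit filtration and Frobenius reciprocity. Both are available over $R$ because $p$ is invertible in $R$, and the result is as follows.

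\begin{lemma}\label{orbits}
Let $\pi_1,\pi_2$ be representations of $G_k$ and $G_{N-k}$. Then $\pi_1\times\pi_2$ is glued from $H$-modules $I_j$, where $0\le j\le\min(k,N-k)$ and $j\equiv k\pmod2$. When they occur, $I_0$ is a submodule and $I_k$ is a quotient. The space $\Hom_H(I_j,R)$ is the space of linear forms on
$$r_{(j,k-j)}\pi_1\otimes r_{(N-k-j,j)}\pi_2$$
that are invariant under the symplectic groups of the two middle blocks and transform by $\nu(g)$ under $(g,\iota(g))\in G_j\times G_j$.
\end{lemma}

Take $\pi_1=W^*$ and $j=k$. The closed orbit gives an injection, natural in $W$ and $\sigma$,
\begin{equation}\label{closed}
\Hom_{H\times G_k}\big(r_{(N-2k,k)}\sigma,\ 1\boxtimes W\big)\longrightarrow\Per(W^*\times\sigma).
\end{equation}
The left side is understood to be zero if $2k>N$.

In particular, the counit $r(\sigma\times W)\to\sigma\boxtimes W$ attaches to each $\theta\in\Per(\sigma)$ a form
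$$c_W(\theta)\in\Per(W^*\times\sigma\times W).$$
To compute it, one applies $\theta$ to the middle factor, pairs the outer factors, and integrates over the isotropic $k$-dimensional subspaces. The pairing of an induced representation with its dual is itself an integral over a flag variety. So integration in stages gives, up to a non-zero scalar,
\begin{equation}\label{trans}
c_W(c_{W'}(\theta))=c_{W'\times W}(\theta).
\end{equation}

The vanishing argument in the next lemma is a variant of the one by which Heumos and Rallis \cite{HR} separate Whittaker and symplectic models.

\begin{lemma}\label{key}
If every irreducible subrepresentation of $W$ is generic, then \eqref{closed} is bijective.
\end{lemma}

\begin{proof}
Since $\Wh$ is exact, $W$ embeds in a finite sum of copies of $\mathrm{Ind}_U^{G_k}\psi$. So $W^*$ is a quotient of a finite sum of representations $\mathrm{ind}_U^{G_k}\psi'$ with $\psi'$ non-degenerate.

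Let $j<k$, and let $\omega$ be an alternating form on $F^k$ with radical $F^j$. Let $S$ be the group of automorphisms of $\omega$ that are trivial on $F^j$. A non-zero invariant form on $I_j$ gives a non-zero $S$-invariant form on $W^*$. By \cite[6.9, 6.15]{BZ}, whose proofs are valid over $R$, no such form exists if $\psi'$ is non-trivial on $U\cap gSg^{-1}$ for every $g\in G_k$.

To check this, take any complete flag $(X_i)$ in $F^k$, and let $i$ be maximal with $X_i$ isotropic. Then $1\le i<k$. A vector space is not a union of two proper subspaces, so there is $u\in X_i\setminus X_{i-1}$ with $\omega(u,X_{i+1})\neq0$. The transvections $x\mapsto x+z\,\omega(u,x)u$, $z\in F$, lie in $S$ and are unipotent for the flag. Their only non-zero superdiagonal entry is in position $(i,i+1)$, and it takes all values in $F$. Hence only $I_k$ can carry an invariant form.
\end{proof}

The next three propositions are proved for complex coefficients in \cite{MOS}. We give proofs over $R$.

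\begin{proposition}\label{even}
If $Z(\m)$ is distinguished, then $\m$ is even.
\end{proposition}

\begin{proof}
Let $\pi=Z(\m)$, and let $\sigma=\pi^{(k)}=Z(\m^-)$ be its highest derivative. Frobenius reciprocity gives a non-zero map from $r_{(N-k,k)}\pi$ to the representation of $G_{N-k}\times G_k$ induced from $\sigma\boxtimes\psi$. As a $G_{N-k}$-module, the target embeds in a product of copies of $\sigma$. The image has finite length, so it is $\sigma\boxtimes W$ with $W\subset\mathrm{Ind}_U^{G_k}\psi$.

Thus $\pi\hookrightarrow\sigma\times W$, and $\pi$ is a quotient of $W^\sharp\times\sigma$. By Lemma \ref{key} there is a non-zero map $r_{(N-2k,k)}\sigma\to1\boxtimes\nu^{-1}W$. Applying $\Wh$ to the second factor gives a non-zero element of $\Per(\sigma^{(k)})$.

By (Z3), $\sigma^{(k)}\ne0$ means that $\m$ has no segment of length one, and then $\sigma^{(k)}=Z(\m^{--})$. The result follows by induction.
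\end{proof}

The following argument is an algebraic version of the meromorphic continuation of Blanc and Delorme \cite{BD}.

\begin{proposition}\label{hered}
If $\pi_1$ and $\pi_2$ are distinguished, so is $\pi_1\times\pi_2$.
\end{proposition}

\begin{proof}
Let $\theta_i\in\Per(\pi_i)$ be non-zero, and let $v$ be the valuation of $F$. Put $\mathcal R=R[t^{\pm1}]$. Let $I$ be the representation over $\mathcal R$ induced from $t^{v(\det)}\pi_1\boxtimes\pi_2$, so that $I/(t-1)I=\pi_1\times\pi_2$. Choose the form so that the two blocks of $P=P_{(k,N-k)}$ are orthogonal, and put $H_0=H\cap P$. For $f\in I$ consider
$$J(f)=\int_{H_0\backslash H}(\theta_1\otimes\theta_2)(f(h))\,dh .$$

Write $h=bx$ with $b\in P$ and $x\in\GL_N(\mathcal O_F)$, and let $b_1$ be the first diagonal block of $b$. Up to a fixed constant, $\det b_1$ is the Pfaffian of the form on the first $k$ columns of $x^{-1}$. So the sets $\{v(\det b_1)\le C\}$ are compact in $H_0\backslash H$, and they are empty for $C\ll0$. The powers of $t$ in the integrand differ from $v(\det b_1)$ by a bounded amount. Hence $J(f)$ converges in $R((t))$.

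The map $J$ is $\mathcal R$-linear and $H$-invariant. Its restriction to $I_0$ is non-zero and takes values in $\mathcal R$.

Let $j>0$. A uniformizer in the centre of $G_j$ acts on the tensor product in Lemma \ref{orbits} by $t^j$ times an operator that satisfies a non-zero polynomial over $R$. It acts on the invariant forms by a scalar. So a non-zero element of $\mathcal R$ kills the $H$-coinvariants of $I_j$.

It follows that $Q\cdot J(I)\subset\mathcal R$ for some non-zero $Q\in\mathcal R$. Thus $J(I)$ is free of rank one over $\mathcal R$. Reducing $J:I\to J(I)$ modulo $t-1$ gives the required form.
\end{proof}

\begin{proposition}\label{lines}
Let $\pi_1,\dots,\pi_t$ be irreducible, with cuspidal supports in distinct lines. Then $\pi_1\times\dots\times\pi_t$ is distinguished if and only if every $\pi_i$ is.
\end{proposition}

\begin{proof}
One direction is Proposition \ref{hered}. For the other, order the factors so that the cuspidal representations in the line of $\pi_1$ have the largest degree $d$. Put $\pi'=\pi_2\times\dots\times\pi_t$.

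Suppose that $I_j$ carries a non-zero invariant form for some $j>0$. Take invariants under small open pro-$p$ subgroups of the two middle blocks. We see that the Jacquet module of $\pi'$ has an irreducible $G_j$-quotient $\tau$ such that $\nu\tau$ is a $G_j$-constituent of the Jacquet module of $\pi_1$. The maximal $\tau$-isotypic quotient is stable under the whole Levi subgroup. So $\pi'\hookrightarrow\sigma\times\tau$ for some irreducible $\sigma$, and the cuspidal support of $\tau$ is contained in that of $\pi'$.

On the other hand, by the geometric lemma, each element of the cuspidal support of $\tau$ is a constituent of a product of elements of the line of $\pi_1$. It therefore lies in that line or has degree greater than $d$. This is a contradiction.

Hence $I_0$ carries a non-zero invariant form, so $\pi_1$ and $\pi'$ are distinguished. We conclude by induction.
\end{proof}

\section{Analysis in the case $\nu\rho\cong\rho$: proof of Theorems \ref{A} and \ref{B}}\label{limit}

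Fix a cuspidal representation $\rho$ of $G_d$ with $\nu\rho\cong\rho$, and put $T_N=\rho^{\times N}$. In this section the block sizes of Jacquet functors are measured in units of $d$, and $\Wh_\alpha=\Wh\circ r_\alpha$. Since cuspidal representations are generic, every non-zero subquotient of a sum of copies of $T_N$ has some $\Wh_\alpha\ne0$.

\subsection{The action of the symmetric group}

\begin{lemma}\label{sym}
There is an involution $s$ of $T_2$ with the following properties, where $s_i=1\times s\times1$ acts on the factors $i,i+1$ of $T_N$.
\begin{enumerate}
\item The $s_i$ define an isomorphism $R\Sy_N\cong\End(T_N)$, and they act trivially on $\Wh(T_N)$.
\item Under the isomorphism $T_N^*\cong T_N$ given by $\rho^*\cong\rho$, we have $s_i^*=s_{N-i}$.
\item Let $T_\alpha=T_{\alpha_1}\boxtimes T_{\alpha_2}\boxtimes\cdots$. The counit $r_\alpha T_N\to T_\alpha$ induces an isomorphism
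$$r_\alpha T_N\cong\mathrm{Coind}_{\Sy_\alpha}^{\Sy_N}T_\alpha .$$
In particular $\Wh_\alpha(T_N)\cong M^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In (Z5) the Hecke algebra is $R[\mathbb Z^N\rtimes\Sy_N]$. The module $\mathbf M(T_N)$ is the regular representation of $\Sy_N$, with the lattice acting by scalars. As $\mathbf M$ kills no non-zero subrepresentation of $T_N$, it embeds $\End(T_N)$ in $R\Sy_N$.

By (Z1), $T_2$ is reducible. An irreducible quotient of $T_2$ is also a subrepresentation, because $T_2^\sharp\cong T_2$. So $T_2$ has a non-scalar endomorphism, and the embedding is onto for $N=2$. This defines $s$. Compatibility with induction gives the isomorphism for all $N$. Replacing $s$ by $-s$ if necessary, we may assume that $s-1$ is zero on the line $\Wh(T_2)$. The same then holds for $s_i-1$ on $\Wh(T_N)$.

(2) It suffices to show that $s$ is the only non-scalar involution of $T_2$ that is trivial on $\Wh(T_2)$ and satisfies the braid relation, since $s^*$ has these properties. This is clear for odd $\ell$. For $\ell=2$ the non-scalar involutions are $1+z(1+s)$ with $z\ne0$. The braid relation for them reads $(z+z^3)(s_1+s_2)=0$, so $z=1$.

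(3) Call the map $f_\alpha$. By the geometric lemma, $r_\alpha T_N$ is glued from $[\Sy_N:\Sy_\alpha]$ copies of $T_\alpha$. So the source and target have the same length.

For $\alpha=(1^N)$, the map is bijective by (1) and Frobenius reciprocity. In general $f_{(1^N)}$ factors through the minimal Jacquet module of $f_\alpha$, so $\ker f_\alpha$ has zero minimal Jacquet module. But an irreducible subrepresentation of $r_\alpha T_N$ embeds in $T_\alpha$, so its minimal Jacquet module is non-zero. Hence $f_\alpha$ is injective.
\end{proof}

\subsection{The functor $\cF$}
Put $\Gamma_\alpha=T_N^{\Sy_\alpha}=\Hom_{\Sy_N}(M^\alpha,T_N)$. By \S\ref{poly}, the assignment $\Gamma^\alpha\mapsto\Gamma_\alpha$ extends to a right exact functor $\cF$ from polynomial modules of degree $N$ to representations of $G_{dN}$.

\begin{proposition}\label{functor}
The functor $\cF$ is exact and faithful, and
$$\Wh_\alpha(\cF X)\cong X_\alpha,\qquad \cF(X\otimes Y)\cong\cF X\times\cF Y,\qquad \cF L(\lambda')\cong Z(\lambda,\rho).$$
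\end{proposition}

\begin{proof}
The first two isomorphisms hold naturally on the modules $\Gamma^\beta$, the first by Lemma \ref{sym}(3). They hold in general by right exactness. Since the $\Wh_\alpha$ are exact and detect non-zero subquotients, $\cF$ is exact and faithful.

We next show that $\cF$ preserves irreducibility. The weights of $V^{[j]}$ are the permutations of $(\ell^j,0,\dots,0)$. So $\rho_{j}=\cF(V^{[j]})$ is irreducible and cuspidal, of degree $d\ell^j$.

Put $E=(V^{[j]})^{\otimes M}$ and $T=\cF E=\rho_j^{\times M}$. The minimal Jacquet module of $T$ has length $M!$, and all its factors are $\rho_j^{\boxtimes M}$. The algebra $R\Sy_M$ acts faithfully on $E$, hence on $T$. By Frobenius reciprocity this Jacquet module is therefore semisimple. Consequently $\Hom(-,T)$ is exact on subquotients of $T$, and it has the same dimension as $\Wh_{(\ell^j,\dots,\ell^j)}$.

Let $L$ be a restricted simple module of degree $M$, and put $\pi=\cF(L^{[j]})$. The injection $\Hom(L^{[j]},E)\to\Hom(\pi,T)$ is bijective, since the dimensions agree. So $\Hom(\pi,T)$ is a simple $\Sy_M$-module. Hence exactly one composition factor of $\pi$, counted with multiplicity, embeds in $T$.

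Now $\pi$ is both a subrepresentation and a quotient of $T$, and $T^\sharp\cong T$. So all irreducible subrepresentations and all irreducible quotients of $\pi$ embed in $T$. It follows that $\pi$ is irreducible, with cuspidal support in the line of $\rho_j$. By Steinberg's theorem and (Z1), $\cF$ takes every simple module to an irreducible representation.

The constituent $Z([0,k-1]_\rho)$ of $T_k$ has $\Wh_\alpha=0$ unless all $\alpha_i\le1$. So it equals $\cF(\Lambda^kV)$. Then $\cF L(\lambda')$ is the constituent of $\cF(\Lambda^{\lambda_1}V\otimes\Lambda^{\lambda_2}V\otimes\cdots)$ with $\Wh_{\lambda'}\neq0$. By (Z2) this is $Z(\lambda,\rho)$.
\end{proof}

\begin{lemma}\label{head}
Let $W_k$ be the space of $\Sy_k$-coinvariants of $T_k$, so that $W_k^*=\Gamma_{(k)}$. Every irreducible subrepresentation of $W_k$ is generic. For each composition $\beta$ of $k$, the space $\Hom(\Gamma_\beta,W_k)$ is the line spanned by $\Gamma_\beta\subset T_k\to W_k$.
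\end{lemma}

\begin{proof}
For the first assertion we must show that each irreducible quotient $\cF L$ of $\Gamma_{(k)}$ is generic. Embed $L$ in $E=\bigotimes_j(V^{[j]})^{\otimes M_j}$. Then $\cF E$ is induced from an irreducible cuspidal representation $\tau$ of a Levi subgroup, of type $\alpha$ say. Therefore
$$\dim\Hom(\Gamma_{(k)},\cF E)=\dim\Hom(r_\alpha\Gamma_{(k)},\tau)\le\dim(\Gamma^{(k)})_\alpha=1 .$$
As $E_{(k)}\neq0$, there is a map $u:\Gamma^{(k)}\to E$ that is non-zero in weight $(k)$. The composite $\Gamma_{(k)}\to\cF L\to\cF E$ is a non-zero multiple of $\cF u$. So $\Wh(\cF L)\ne0$.

Both maps in $\Gamma_\beta\to T_k\to W_k$ induce isomorphisms of Whittaker lines. By the first assertion, a map to $W_k$ that is zero on $\Wh$ is zero. This proves the second assertion.
\end{proof}

\subsection{The periods of $\cF X$}

\begin{theorem}\label{periods}
For every polynomial module $X$ of degree $N\le\dim V$,
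$$\Per(\cF X)\cong\Hom_{\GL(V)}\big(X,S(\Lambda^2V)\big)\cong\Hom_{\Sp(V)}(X,R).$$
In particular $Z(\lambda,\rho)$ is distinguished if and only if $\lambda$ is $\ell$-symplectic.
\end{theorem}

\begin{proof}
The contravariant functor $X\mapsto\Per(\cF X)$ is left exact. So it is represented by a module $A$, with $A_\alpha=\Per(\Gamma_\alpha)$. By \eqref{fft} it suffices to identify $A$ with the part of $S(\Lambda^2V)$ of degree $N$.

\smallskip\noindent
{\bf Step 1: the dimension of $A_\alpha$.} Write $\alpha=(k,\mu)$ with $k>0$, omitting zero parts. Lemma \ref{sym}(3) and Mackey's formula for $\Sy_{N-k}$ give
\begin{equation}\label{split}
r_{(N-2k,k)}\Gamma_\mu=\bigoplus_{\beta\le\mu,\ |\beta|=k}\Gamma_{\mu-\beta}\boxtimes\Gamma_\beta ,
\end{equation}
where $\beta\le\mu$ is meant entrywise. Lemmas \ref{key} and \ref{head} now give
\begin{equation}\label{rec}
\Per(\Gamma_\alpha)=\Per(W_k^*\times\Gamma_\mu)\cong\bigoplus_{\beta\le\mu,\ |\beta|=k}\Per(\Gamma_{\mu-\beta}).
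\end{equation}
The number of monomials of weight $\alpha$ in variables $x_{ab}$, $a<b$, satisfies the same recursion. Hence $\dim A_\alpha=\dim S(\Lambda^2V)_\alpha$. In particular $A=0$ for odd $N$, and $\Per(\Gamma_{(2)})=0$. From now on let $N=2m$.

\smallskip\noindent
{\bf Step 2: restriction $\Per(T_N)\to\Per(\Gamma_\alpha)$ is onto.} We use induction on $N$. By Lemma \ref{sym}(3), $r_{(N-2k,k)}T_{N-k}$ is a direct sum of copies of $T_{N-2k}\boxtimes T_k$. For each $\beta$, the projection onto a suitable copy is the natural inclusion on the summand $\Gamma_{\mu-\beta}\boxtimes\Gamma_\beta$ of \eqref{split}, and is zero on the other summands.

Let $\theta\in\Per(\Gamma_{\mu-\beta})$. By induction, $\theta$ extends to $T_{N-2k}$. Composing this extension with the projection gives a map $r_{(N-2k,k)}T_{N-k}\to1\boxtimes T_k$. By \eqref{closed}, this map defines an element of $\Per(T_k^*\times T_{N-k})=\Per(T_N)$. By naturality and Lemma \ref{head}, its restriction to $\Gamma_\alpha$ is the form corresponding to $\theta$ in \eqref{rec}.

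\smallskip\noindent
{\bf Step 3: a generator of $\Per(T_N)$.} Put $\theta_0=1$ and $\theta_m=c_\rho(\theta_{m-1})\in\Per(T_{2m})$. Apply Lemma \ref{key} with $W=\rho$, together with Lemma \ref{sym}(3). This shows that $\Per(T_{2m})$ is the sum of the $\Sy_{2m-1}$-translates of $c_\rho(\Per(T_{2m-2}))$. The map $c_\rho$ is $\Sy_{2m-2}$-equivariant. By induction, $\theta_m$ generates $\Per(T_{2m})$ under $\Sy_{2m}$.

By \eqref{trans}, $\theta_m$ is proportional to $c_{T_m}(1)$. Naturality and Lemma \ref{sym}(2) then give
$$\theta_m\circ s_{m-i}=\theta_m\circ s_{m+i}\qquad(1\le i<m).$$
So $\theta_m$ is invariant under the copy of $\Sy_m$ that permutes the pairs $(a,2m+1-a)$. Also by \eqref{trans}, $\theta_m$ is proportional to $c_{T_{m-1}}(\theta_1)$. Since $\Per(\Gamma_{(2)})=0$, it vanishes on $T_{m-1}\times\Gamma_{(2)}\times T_{m-1}$.

\smallskip\noindent
{\bf Step 4: conclusion.} The form $\theta_m$ corresponds to a map $\phi:V^{\otimes2m}\to A$. By Steps 2 and 3, every map $\Gamma^\alpha\to A$ factors through $\phi$. So $\phi$ is onto.

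By Step 3, $\phi$ kills $V^{\otimes(m-1)}\otimes\Gamma^{(2)}\otimes V^{\otimes(m-1)}$ and is invariant under permuting the pairs. We have $V^{\otimes2}/\Gamma^{(2)}=\Lambda^2V$ in every characteristic. So $\phi$ factors through $S^m(\Lambda^2V)$. By Step 1, the resulting surjection $S^m(\Lambda^2V)\to A$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} and of Theorem \ref{A}(1)]
Evenness is Proposition \ref{even}. By (Z4), $Z(\m)$ is the product of the representations $Z(\m^a_\rho)$ and $Z(\lambda_\rho,\rho^+)$, and no cuspidal line is shared by two of these factors. Apply Proposition \ref{lines}, and then Theorem \ref{periods} for each $\rho^+$. If $q\equiv1\pmod\ell$, then $\rho^+=\rho$ and $\m_\rho^a=0$ for all $\rho$.
\end{proof}

\subsection{The hook rule}
Theorem \ref{A}(2) follows from the next proposition. The idea of combining projectivity with a multiplicity-free character is used by Giannelli and Wildon for Foulkes modules \cite{GW}.

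\begin{proposition}\label{hook}
Let $|\lambda|=2m$ with $m<\ell$. Then $\lambda$ is $\ell$-symplectic if and only if its parts are even and it has no hook of length $\ell$ with odd leg length.
\end{proposition}

\begin{proof}
The case $m=1$ is clear, so we may assume that $\ell$ is odd. Then $2^mm!$ is invertible in $R$, and $A=S^m(\Lambda^2V)$ is a direct summand of $V^{\otimes2m}$. By Littlewood's formula, its character is the sum of the Schur functions $s_{\kappa'}$ over the partitions $\kappa$ of $2m$ with even parts.

As $2m<2\ell$, every block has weight at most one. The blocks of weight zero are semisimple, so the assertion holds for $\ell$-cores.

A block of weight one consists of partitions $\lambda^0,\dots,\lambda^{\ell-1}$ with a common $\ell$-core. Here $\lambda^j$ has a single hook of length $\ell$, and its leg length is $j$. The indecomposable summands of $V^{\otimes 2m}$ in this block are the injective hulls of the modules $L((\lambda^j)')$ with $j\le\ell-2$. Their characters are $s_{(\lambda^j)'}+s_{(\lambda^{j+1})'}$; this is the Brauer tree of the block \cite{JK,Ma}.

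Let $J$ be the set of $j$ such that $\lambda^j$ has even parts. It follows that $J$ is a disjoint union of pairs $\{j,j+1\}$, and that $\lambda^j$ is $\ell$-symplectic exactly when $j$ is the smaller member of a pair. We claim that $j-1\in J$ whenever $j\in J$ is odd. Granting this, every maximal run of consecutive integers in $J$ begins with an even number, and the proposition follows.

To prove the claim, let $\lambda=\lambda^j$ and let the hook have corner $(i,c)$. Its arm length $\lambda_i-c=\ell-1-j$ is odd, so $c$ is odd. Hence $t=\lambda_{i+j}-c+1$ is even and positive.

Suppose that $i>1$, and put $g=\lambda_{i-1}-\lambda_i$. For $0\le a<t$, the hook with corner $(i-1,c+a)$ has length $\ell+g+1-a$. None of these lengths equals $\ell$, so $g+1\ge t$. Since $g$ and $t$ are even, $g\ge t$.

So in all cases we obtain a partition by moving $t$ boxes from row $i+j$ to row $i$. It has even parts. It is obtained from the same core by adding a rim hook of length $\ell$ in rows $i,\dots,i+j-1$. So it is $\lambda^{j-1}$.
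\end{proof}

\section{Analysis in the $\GL_4(F)$ and $\GL_6(F)$ cases: proof of Theorem \ref{C}}\label{small}

By Propositions \ref{even} and \ref{lines}, we may assume that $\m$ is even and lies on the line of one supercuspidal $\rho$.

If $\rho$ is not a character, then $\m$ is a single segment of length $2$. By \eqref{closed}, $\nu\rho\times\rho$ is distinguished. Its even constituents are twists of $Z([0,1]_\rho)$, so $Z(\m)$ is distinguished.

We may therefore take $\rho$ to be the trivial character. We write $[a,b]$ also for the character $Z([a,b])=\nu^{(a+b)/2}$ of $G_{b-a+1}$. Characters are distinguished, so only the lengths $(2,2)$, $(4,2)$ and $(2,2,2)$ remain.

\subsection{The case $e=1$}
We apply Theorem \ref{periods}.

For $\lambda=(2,2)$, Proposition \ref{hook} covers $\ell\geq3$ and gives the single exception $\ell=3$. For $\ell=2$, the module $L(2,2)=(\Lambda^2V)^{[1]}$ has an invariant form.

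For $\lambda=(2,2,2)$, Proposition \ref{hook} covers $\ell\geq5$ and gives no exception. The module $L(3,3)$ is $(\Lambda^2V)^{[1]}$ for $\ell=3$, and $\Lambda^2V\otimes(\Lambda^2V)^{[1]}$ for $\ell=2$. Both have invariant forms.

For $\lambda=(4,2)$, Proposition \ref{hook} covers $\ell\geq5$ and gives the single exception $\ell=5$. For $\ell=3$ the partition is a core, so $L(\lambda')$ is a direct summand of $S^3(\Lambda^2V)$.

It remains to treat $\lambda=(4,2)$ with $\ell=2$. Take $\dim V=6$. Let $X\subset S^3(\Lambda^2V)$ be generated by the product of Pfaffians $\mathrm{Pf}_{1234}\mathrm{Pf}_{12}$, which is a highest weight vector of weight $\lambda'$. By Theorem \ref{periods} and Proposition \ref{even}, a simple submodule of $X$ is either $L(\lambda')$ or $\Lambda^6V$. In the second case it is spanned by the full Pfaffian. But the product map $S^3(\Lambda^2V)\to\Lambda^6V$ kills $X$, and it sends the full Pfaffian to $15$ times a generator. So $L(\lambda')$ is a submodule, and $\lambda$ is $2$-symplectic.

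\subsection{A necessary condition for $e\ge2$}
From now on $e\geq2$, and exponents are read modulo $e$. A \emph{word} of $\pi$ is the sequence of exponents of a constituent of $r_{(1,\dots,1)}\pi$. The words of a product are the shuffles of the words of its factors.

Let $D_i\pi$ be the generalized $\nu^i$-eigenspace of $G_1$ in $r_{(N-1,1)}\pi$, viewed as a representation of $G_{N-1}$. The functor $D_i$ is exact, and it induces a derivation of the Grothendieck ring.

\begin{lemma}\label{nec}
Suppose that $\pi=Z(\m)$ is distinguished, that some segment of $\m$ ends in $i$, and that none ends in $i-1$. Then $D_{i-1}D_i\pi$ has a distinguished constituent.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_k\in[i,i+e-2]$ represent the ends of the segments. By (Z3) and the geometric lemma, $r_{(N-k,k)}\pi$ has a constituent whose second factor $\tau$ is the generic constituent of $\nu^{b_1}\times\dots\times\nu^{b_k}$. One residue is missing from the $b_j$. So by (Z4), $\tau$ embeds in this product for some ordering of the $b_j$.

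Suppose that $b_j<b_{j+1}$. Then $\nu^{b_j}\times\nu^{b_{j+1}}$ is either irreducible, or has a character as a subrepresentation with quotient embedding in $\nu^{b_{j+1}}\times\nu^{b_j}$. As $\tau$ is generic, in both cases we may interchange the two factors. So we may take the $b_j$ in decreasing order. This gives $D_i\tau\neq0$, and hence $D_i\pi\ne0$.

Therefore $\pi\hookrightarrow\sigma\times\nu^i$ for an irreducible quotient $\sigma$ of $D_i\pi$. So $\pi$ is a quotient of $\nu^i\times\sigma$. Lemma \ref{key} with $W=\nu^{i-1}$ shows that $D_{i-1}\sigma$ is distinguished.
\end{proof}

\subsection{Two segments}
Let $\m=[0,l-1]+[c,c+1]$ with $l\in\{2,4\}$, and put $I=[c,c+1]\times[0,l-1]$. We must show that $Z(\m)$ is distinguished exactly when $c\not\equiv l$ and $c\not\equiv-2$. Taking contragredients exchanges these two congruences, up to a twist.

\smallskip\noindent
{\bf Case 1: $c=l$ and $e\ge3$.} Both $I$ and its quotient $[0,l+1]$ have $D_lD_{l+1}$ equal to $[0,l-1]$. So
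\begin{equation}\label{van}
D_lD_{l+1}Z([0,l-1]+[l,l+1])=0 .
\end{equation}
By Lemma \ref{nec}, $Z(\m)$ is not distinguished.

\smallskip\noindent
{\bf Case 2: $c=l$ and $e=2$.} In Lemma \ref{orbits} the orbit $j=2$ does not contribute, because $[l-1,l]\not\cong[l-2,l-1]$. So $\Per(I)$ is spanned by the projection onto the character $[0,l+1]$.

A multisegment with lengths $(l+1,1)$ and the same support as $\m$ has one even end and one odd end. But the only generic second factor in $r_{(l,2)}I$ is $\nu\times\nu$. By (Z2) and (Z3), all constituents of $I$ other than $Z(\m)$ are therefore characters.

Choose a subrepresentation $I'\subset I$ with quotient $Z(\m)$. Suppose that $\theta$ is a non-zero period on $Z(\m)$, viewed as a form on $I'$. Then $I/\ker\theta$ is a finite-dimensional $H$-module with trivial composition factors. As $H$ is perfect, it acts trivially on this module. (This use of perfectness is taken from \cite{M}.) So $\theta$ extends to an element of $\Per(I)$ that does not factor through a character. This is a contradiction.

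\smallskip\noindent
{\bf Case 3: $c\not\equiv l,-2$.} By Proposition \ref{hered}, $I$ is distinguished. By Proposition \ref{even} and (Z2), $Z(\m)$ is distinguished unless $I$ has a character as a constituent. The word of such a character is a shuffle of $(0,\dots,l-1)$ and $(c,c+1)$.

If $e\geq3$, the letters of $(0,\dots,l-1)$ must occupy consecutive places in this shuffle. Under our hypothesis on $c$, this leaves only $e=l=4$ and $c\equiv-1$, with the character $[-1,4]$. If $e=l=2$, then $\m$ is periodic and Theorem \ref{B} applies. So it remains to treat
$$\m=[0,3]+[3,4],\qquad e\in\{2,4\}.$$

Let $\theta\in\Per(I)$ be the form given by \eqref{closed} with $W=[2,3]$. Let $\mathcal V$ be the space of functions $g\mapsto\theta(gf)$, $f\in I$. Every irreducible subrepresentation of $\mathcal V$ is distinguished. So it suffices to show that $\mathcal V$ contains no character. The only candidates are $[-1,4]$ and, when $e=2$, also $[0,5]$.

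Consider a symplectic similitude with factor $z$ that stabilizes the isotropic plane and acts on it by $g$. On this element, the inducing character of $I$ times $\delta^{1/2}$ equals $\nu(g)^5|z|^{3/2}$. The modulus character of the stabilizer of the plane equals $\nu(g)^5|z|^{-5}$. So $\theta$ transforms under similitudes by $|z|^{13/2}$. The characters $[-1,4]$ and $[0,5]$ restrict to $|z|^{9/2}$ and $|z|^{15/2}$. This excludes every candidate except $[-1,4]$ for $e=2$.

So let $e=2$, and put $Y=\nu^3\times[0,3]$. Then $I$ is a quotient of $\nu^4\times Y$. By \eqref{trans}, the pullback of $\theta$ is the restriction of $c_{\nu^3}(\theta')$ along the inclusion $Y\subset(\nu^3\times[0,2])\times\nu^3$, for some $\theta'\in\Per(\nu^3\times[0,2])$. By Lemma \ref{key} this last space is a line. So $\theta'$ factors through the quotient $[0,3]$. Hence the pullback of $\theta$ factors through $1\times u$, for a map
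$$u:Y\to[0,3]\times\nu^3 .$$

Since $\nu^3=\nu^{-1}$, the representation $Y$ contains $[-1,3]$. By Frobenius reciprocity $u$ kills this subrepresentation, because $[-1,2]\not\cong[0,3]$. So $\theta$ vanishes on the image of $\nu^4\times[-1,3]$, and $\nu^4\times[-1,3]$ has $[-1,4]$ as a quotient. The word $(1,0,1,0,1,0)$ of $[-1,4]$ occurs only once in $\nu^4\times Y$. So $[-1,4]$ is not a constituent of $\mathcal V$, and $Z(\m)$ is distinguished.

\subsection{Three segments}
Put $B_c=[c,c+1]$. We first treat the multisegments $\m=B_0+B_2+B_c$ with $c\not\equiv1$.

\smallskip\noindent
{\bf Case 1: $\m=B_0+B_2+B_c$, $c\not\equiv1$, $e\ge3$.} The contragredient replaces $c$ by $2-c$, up to a twist. So we may assume that $c\not\equiv2$. Then $D_2B_c=D_3B_c=0$. By \eqref{van}, $D_2D_3$ kills $Z(B_0+B_2)\times B_c$, and hence it kills $Z(\m)$. By Lemma \ref{nec}, $Z(\m)$ is not distinguished.

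\smallskip\noindent
{\bf Case 2: $\m=3B_0$, $e=2$.} Put $B=B_0$. We first show that, in the Grothendieck group,
\begin{equation}\label{two}
B\times B=[0,3]+Z(2B).
\end{equation}
We saw above that the constituents other than $Z(2B)$ are characters. Their words end in $1$, so they are copies of $[0,3]$.

Up to a twist, $B\times B$ is the space of locally constant functions on the Grassmannian of planes. This Grassmannian has an invariant measure of volume $(q^2+1)(q^2+q+1)=2$. As $\ell$ is odd here, $[0,3]$ is a direct summand of $B\times B$.

The module $r_{(2,2)}(B\times B)$ contains $B\boxtimes B$ exactly twice. Suppose that $[0,3]$ occurred twice in $B\times B$. Then $r_{(2,2)}Z(2B)$ would not contain $B\boxtimes B$, so $Z(2B)$ would not embed in $B\times B$. The complementary summand would then contain $[0,3]$. This contradicts $\dim\Hom([0,3],B\times B)=1$, and \eqref{two} follows.

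Let $\Sigma$ be the quotient of $[0,1]\times[2,3]\times[4,5]$ by the sum of the subrepresentations $[0,3]\times[4,5]$ and $[0,1]\times[2,5]$. These two intersect in $[0,5]$. By (Z2), $Z(3B)$ is a constituent of $\Sigma$. In the Grothendieck group,
$$D_0D_1\Sigma=3\,(B\times B)-2\,\big(B\times B+[0,3]\big)+[0,3]=Z(2B).$$
We have shown that $Z(2B)$ is not distinguished. By Lemma \ref{nec}, neither is $Z(3B)$.

\smallskip\noindent
{\bf Case 3: the remaining multisegments.} If $e=2$, then $\m=2B_0+B_1$ up to a twist, and Theorem \ref{B} shows that $Z(\m)$ is distinguished. The same theorem covers $B_0+B_1+B_2$ for $e=3$.

Suppose next that $e\geq3$ and that $\m$ contains no pair $B_a,B_{a+2}$. We claim that its support contains no segment $[a,a+3]$. Suppose it does. If $B_{a+1}\notin\m$, the residues $a+1$ and $a+2$ force $B_a,B_{a+2}\in\m$. If $B_{a+1}\in\m$, then $B_{a-1},B_{a+3}\notin\m$, and the residues $a$ and $a+3$ force the same conclusion. This proves the claim. So $Z(\m)$ is the only even constituent of $I(\m)$. It is distinguished by Propositions \ref{hered} and \ref{even}.

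For $e=4$, the multisegment $B_0+B_1+B_2=B_2+B_4+B_1$ belongs to Case 1. So only $\m=B_0+B_1+B_2$ with $e\ge5$ is left. The only other even multisegment with the same support is $\m_1=[0,3]+[1,2]$.

Let $\tau$ be the quotient of $1\times\nu\times\nu^2$ by the sum of $[0,1]\times\nu^2$ and $1\times[1,2]$. Its only word is $(2,1,0)$. By \eqref{closed}, $\tau^*\times\tau$ is distinguished. Its words are the shuffles of $(3,2,1)$ and $(2,1,0)$, and none of them contains $0,1,2,3$ in this order.

On the other hand, $Z(\m_1)$ has a word by (Z4), and all its words contain $0,1,2,3$ in this order. So $Z(\m_1)$ is not a constituent of $\tau^*\times\tau$. Hence $Z(\m)$ is distinguished. This completes the proof of Theorem \ref{C}. \qed

\section{A conjecture for the general case}\label{last}

By Theorem \ref{B}, what remains open for $n\geq4$ is the classification of the distinguished $Z(\m_\rho^a)$ on lines with $o(\rho)\ge2$. For $q\equiv1\pmod\ell$ and $\ell\le n$, Theorem \ref{A} gives an exact finite-dimensional criterion, but not a closed combinatorial rule. Since every partition occurs in that theorem, finding such a rule is equivalent to determining the socle of $S^m(\Lambda^2V)$ in characteristic $\ell$, for all $m$ and $\dim V=2m$.

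Mitra conjectured in \cite[\S6]{M} that distinction depends only on the combinatorics of the segments, and not on the cuspidal representation. Theorem \ref{C} shows that a modular version must take both $o(\rho)$ and $\ell$ into account.

\begin{conjecture}
Let $\rho$ be cuspidal. Whether $Z(\sum_i[a_i,b_i]_\rho)$ is distinguished depends only on the integers $a_i$, $b_i$, $o(\rho)$ and $\ell$.
\end{conjecture}

Theorem \ref{periods} proves this conjecture when $o(\rho)=1$.

\begin{thebibliography}{MOS}

\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976), no. 3, 1--68.

\bibitem[BD]{BD} P. Blanc and P. Delorme, \emph{Vecteurs distributions $H$-invariants de repr\'esentations induites, pour un espace sym\'etrique r\'eductif $p$-adique $G/H$}, Ann. Inst. Fourier 58 (2008), 213--261.

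\bibitem[BDK]{BDK} J. Brundan, R. Dipper and A. Kleshchev, \emph{Quantum linear groups and representations of $\GL_n(\mathbb F_q)$}, Mem. Amer. Math. Soc. 149 (2001), no. 706.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976), 330--354.

\bibitem[GW]{GW} E. Giannelli and M. Wildon, \emph{Foulkes modules and decomposition numbers of the symmetric group}, J. Pure Appl. Algebra 219 (2015), 255--276.

\bibitem[GH]{GH} J. Girsch and D. Helm, \emph{On families of degenerate representations of $\GL_n(F)$}, arXiv:2504.02098.

\bibitem[G]{G} J. A. Green, \emph{Polynomial representations of $\GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem[HR]{HR} M. J. Heumos and S. Rallis, \emph{Symplectic-Whittaker models for $\mathrm{Gl}_n$}, Pacific J. Math. 146 (1990), 247--279.

\bibitem[JK]{JK} G. James and A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

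\bibitem[Ma]{Ma} S. Martin, \emph{Schur algebras and representation theory}, Cambridge Tracts in Math. 112, 1993.

\bibitem[MS1]{MS1} A. M\'inguez and V. S\'echerre, \emph{Repr\'esentations lisses modulo $\ell$ de $\GL_m(D)$}, Duke Math. J. 163 (2014), 795--887.

\bibitem[MS2]{MS2} A. M\'inguez and V. S\'echerre, \emph{Types modulo $\ell$ pour les formes int\'erieures de $\GL_n$ sur un corps local non archim\'edien}, Proc. Lond. Math. Soc. 109 (2014), 823--891.

\bibitem[M]{M} A. Mitra, \emph{On representations of $\GL_{2n}(F)$ with a symplectic period}, Pacific J. Math. 268 (2014), 435--463; arXiv:1601.03611.

\bibitem[MOS]{MOS} A. Mitra, O. Offen and E. Sayag, \emph{Klyachko models for ladder representations}, Doc. Math. 22 (2017), 611--657.

\bibitem[OS1]{OS1} O. Offen and E. Sayag, \emph{On unitary representations of $\GL_{2n}$ distinguished by the symplectic group}, J. Number Theory 125 (2007), 344--355.

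\bibitem[OS2]{OS2} O. Offen and E. Sayag, \emph{Global mixed periods and local Klyachko models for the general linear group}, Int. Math. Res. Not. (2008); arXiv:0710.3492.

\bibitem[SV]{SV} V. S\'echerre and C. G. Venketasubramanian, \emph{Modular representations of $\GL(n)$ distinguished by $\GL(n-1)$ over a $p$-adic field}, arXiv:1507.05418.

\bibitem[Sha]{Sha} H. Sharma, \emph{Duality, rigidity, and peeling for multisegments: on hypotheses of Mitra, Offen, and Sayag}, arXiv:2609.21384.

\bibitem[Sht]{Sht} G. Shtotland, \emph{Relative Kazhdan Lusztig isomorphism for $\GL_{2n}/\Sp_{2n}$}, arXiv:2601.22846.

\bibitem[V1]{V1} M.-F. Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\ne p$}, Progr. Math. 137, Birkh\"auser, 1996.

\bibitem[V2]{V2} M.-F. Vign\'eras, \emph{Induced $R$-representations of $p$-adic reductive groups}, Selecta Math. 4 (1998), 549--623.

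\end{thebibliography}

\end{document}
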